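# All-order string expansion of Macdonald-deformed two-dimensional Yang-Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the refined Gross-Taylor series, with both chiral sectors and their coupling, is the large $N$ asymptotic expansion of the $(q,t)$-deformed Yang-Mills partition function. On the sphere this holds for every refinement parameter $\beta>0$ and every degree $p\geq3$ at sufficiently strong 't Hooft coupling, and the free energies of all worldsheet genera converge on a common domain. Ordinary $U(N)$ Yang-Mills theory at large area is a special case. On surfaces of genus at least two we bound the remainder uniformly in the area and in $q$, up to the classical point $q=1$. There the chiral coefficients are integer polynomials in $1/\beta$. For every target genus we identify their values at $\beta=\frac12$ and $\beta=2$ with orbifold Euler characteristics of real Hurwitz spaces.

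## 1 Introduction and summary

Gross and Taylor proposed that two-dimensional $U(N)$ Yang-Mills theory is a string theory with coupling $1/N$, whose worldsheets form a chiral and an antichiral sector [9]. For the $q$-deformed theory on a surface $\Sigma_h$ of genus $h$, this decomposition underlies the relation between black hole microstates and topological strings on local curves [1]. Its refinement to the Macdonald, or $(q,t)$-deformed, theory is due to Aganagic and Schaeffer [2]. These derivations are formal: they replace the sum over weights of $U(N)$ by a sum over unrestricted Young diagrams and expand term by term.

The chiral sector has been studied in the most detail. Cordes, Moore and Ramgoolam showed that it generates orbifold Euler characteristics of Hurwitz spaces [6], and Novak described it by monotone Hurwitz numbers [23]. De Haro, Ramgoolam and Torrielli expressed its $q$-deformation through Hecke algebras [7]. Kökényesi, Sinkovics and Szabo [13] proposed an extension to $t=q^\beta$, again as a formal series, for one chiral sector at degree $p=0$. They introduced parameterized Euler characters in the classical limit and asked for moduli spaces behind them.

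Estimates of the remainder are known in fewer cases. Magee expanded the Witten zeta function, which is the undeformed partition function at zero area for $h\geq2$ [19]. Lemoine and Maïda treated the torus [16], and Lemoine extended this to the Jack deformation [15].

The sphere is harder, because its partition function grows exponentially in $N^2$ and is dominated by diagrams with of order $N^2$ boxes. Its planar free energy and phase transition were found by Douglas and Kazakov [8]; see [17] for a rigorous account and [12] for the refined planar limit. For general discrete $\beta$-ensembles, Borot, Gorin and Guionnet obtain several terms of the expansion of the partition function under an off-criticality assumption [4]. We know of no earlier proof that the Gross-Taylor series gives the partition function on the sphere to all orders, even for $q=t=1$.

In this paper we prove three results.

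1. **The sphere** (Proposition 3.6). For all $\beta>0$, $p\geq3$ and large area, the refined string series has a genus expansion whose terms converge on a common domain. It gives the exact partition function to all orders in $1/N$. The classical limit $q=1$ is included.
2. **Genus $h\geq2$** (Proposition 4.1). Truncating the series at degree $K$ leaves an error $O\big(g_{\rm str}^{(2h-2)(K+1)}\big)$, for all $p\geq0$. One estimate covers fixed $(q,t)$, the 't Hooft limit and the classical limit.
3. **Euler characters** (Proposition 4.2). The classical chiral coefficients interpolate between Euler characteristics of complex and real Hurwitz spaces.

The partition function of the torus is the Jack heat trace of [15], so we do not revisit it. On the sphere our lower bound on the area is not optimal, and we make no claim near the phase transition.

Our main tool is Nekrasov's non-perturbative Dyson-Schwinger equation [22], which was brought into the asymptotic analysis of discrete ensembles in [3]. The idea of matching a formal and a convergent model by solving their common loop equations at small coupling comes from work of Guionnet and Maurel-Segala on matrix integrals [10, 20]. We show that, in suitable variables, the equations of the two coupled sectors are a perturbation of a contraction. Each order in $1/N$ then follows from the previous one by the same operation.

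In §2 we define the gauge theory and its string series, and compare with [13]. In §3 we treat the sphere. In §4 we treat higher genus and the Euler characters. Appendix A contains tail estimates, and Appendix B two identities for Young diagrams.

## 2 Macdonald deformation and the coupled string series

### 2.1 Combinatorial definition

Fix $\beta>0$ and set
$$
\alpha=\frac1\beta,\qquad \hbar=\frac1N,\qquad \epsilon=(\alpha-1)\hbar,\qquad t=e^{-\tau\hbar},\qquad q=t^\alpha,\qquad A=p\,\tau .
$$
We regard the 't Hooft parameter $\tau\geq0$ and the area $A\geq0$ as independent, and write
$$
[x]=\frac2\tau\sinh\frac{\tau x}2 .
$$
The classical theory is $\tau=0$, where $[x]=x$.

Let $\Lambda_+$ be the set of integer vectors $\lambda_1\geq\dots\geq\lambda_N$, and let $\rho_i=\frac{N+1}2-i$. We normalize the partition function of [2, 13] so that the trivial representation contributes $1$:
$$
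Z_h=\sum_{\lambda\in\Lambda_+}W_\lambda^{1-h}\,e^{-A\hbar\,C(\lambda)},\qquad C(\lambda)=\frac\alpha2(\lambda,\lambda)+(\rho,\lambda). \tag{2.1}
$$
Here $W_\lambda=\dim_{q,t}(R_\lambda)^2\,g_\emptyset/g_\lambda$ is built from the refined quantum dimension and the Macdonald metric.

For integer $\beta$, the definitions in [13, §2.1] make $W_\lambda$ proportional to
$$
\prod_{i<j}\ \prod_{m=0}^{\beta-1}[x_{ij}+\alpha\hbar m]\,[x_{ij}-\alpha\hbar m],\qquad x_{ij}=\hbar\big(j-i+\alpha(\lambda_i-\lambda_j)\big).
$$
Raising $\lambda_i-\lambda_j$ one unit at a time gives
$$
W_\lambda=\prod_{i<j}\ \prod_{s=0}^{\lambda_i-\lambda_j-1}f\big(\hbar(j-i+\alpha s)\big),\qquad f(x)=\frac{[x+\hbar]}{[x]}\,\frac{[x+\epsilon+\hbar]}{[x+\epsilon]} . \tag{2.2}
$$
This is rational in $q^{1/2}$ and $t^{1/2}$, and it defines $W_\lambda$ for all $\beta>0$.

**Lemma 2.1.** *The function $f$ is decreasing on $x\geq\hbar$, and*

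1. $W_{\lambda+\lambda'}\leq W_\lambda W_{\lambda'}$;
2. $W_\lambda\leq t^{-2(\rho,\lambda)}\,W_\lambda|_{\tau=0}$;
3. $W_\lambda\geq t^{-2(\rho,\lambda)}$ *and* $W_\lambda\geq(\dim R_\lambda)^{\min(1,\beta)}$.

*Proof.* The ratio $[x+\hbar]/[x]$ decreases on $x>0$ by log-concavity. Hence so does $f$, and (1) follows. The same ratio lies between $\max(t^{-1/2},1+\hbar/x)$ and $t^{-1/2}(1+\hbar/x)$. Since (2.2) has $2(\rho,\lambda)$ factors, this gives (2) and the first part of (3). Finally,
$$
f\big(\hbar(k+\alpha s)\big)\geq1+\frac1{k+\alpha s}\geq\Big(1+\frac1{k+s}\Big)^{\min(1,\beta)},
$$
and the product of the factors $1+\frac1{k+s}$ telescopes to Weyl's dimension formula. ∎

Weights of $SU(N)$ are classes modulo $(1^N)$, labelled by $n_a=\lambda_a-\lambda_{a+1}$ for $1\leq a<N$. Their Casimir is
$$
C_0(\lambda)=C(\lambda)-\frac{\alpha\hbar}2\Big(\sum_i\lambda_i\Big)^2=\frac\alpha2\sum_{a,a'}n_an_{a'}\Big(\min(a,a')-\frac{aa'}N\Big)+\frac12\sum_an_a\,a(N-a). \tag{2.3}
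$$
We denote by $Z_h^{\rm su}$ the sum of $W_\lambda^{1-h}e^{-A\hbar C_0(\lambda)}$ over these classes. For $A>0$, one recovers $Z_h$ by multiplying each term by $\vartheta(\hbar\sum_i\lambda_i)$, where
$$
\vartheta(x)=\sum_{l\in\mathbb Z}e^{-\alpha A(l+x)^2/2}. \tag{2.4}
$$
This function is positive, periodic and independent of $N$.

### 2.2 Composite weights

For partitions with $\ell(\mu)+\ell(\nu)<N$, let $\mu\bar\nu=(\mu_1,\mu_2,\dots,0,\dots,-\nu_2,-\nu_1)$. As in [9, 14], we write each weight uniquely as
$$
\lambda=\mu\bar\nu+l\,(1^N),\qquad l=\lambda_{\lfloor N/2\rfloor+1}.
$$
Then $|\mu|+|\nu|=\sum_a\bar a\,n_a$, where $\bar a=\min(a,N-a)$.

A box $(i,j)$ of $\mu$ has content $c=\hbar\big(\alpha(j-1)-(i-1)\big)$, arm length $\mathsf a=\mu_i-j$ and leg length $\mathsf l=\mu_j^{\rm t}-i$. We index boxes by their contents, with multiplicity. Define
$$
H_\mu=\prod_{c\in\mu}[\hbar(\alpha\mathsf a+\mathsf l+1)]\,[\hbar(\alpha\mathsf a+\mathsf l+\alpha)]
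$$
and
$$
S(x)=\frac{[x+\alpha\hbar]\,[x-\hbar]}{[x]\,[x+\epsilon]}=1-\frac{[\hbar]\,[\alpha\hbar]}{[x]\,[x+\epsilon]}=S(-x-\epsilon). \tag{2.5}
$$
The next formula is a form of the factorization used in [2].

**Lemma 2.2.** *With $R(x)=S(x)\,S(x+\epsilon)$,*
$$
W_{\mu\bar\nu}=\frac{\prod_{c\in\mu\sqcup\nu}[1+c]\,[1+c+\epsilon]}{H_\mu H_\nu}\ \prod_{c\in\mu,\ c'\in\nu}R(1+c+c'). \tag{2.6}
$$
*Each factor $R$ lies in $(0,1]$.*

*Proof.* For $\nu=\emptyset$ this is the standard product over boxes for the refined dimension and metric; see [18, Chapter VI] and [13, §2.1]. The case $\mu=\emptyset$ follows by reversing the indices in (2.2).

In the ratio $W_{\mu\bar\nu}/(W_\mu W_\nu)$, only the pairs $(i,N+1-i')$ with $i\leq\ell(\mu)$ and $i'\leq\ell(\nu)$ survive. With $k=N+1-i-i'$, such a pair contributes
$$
\prod_{s=0}^{\mu_i-1}\ \prod_{s'=0}^{\nu_{i'}-1}\frac{f\big(\hbar(k+\alpha(s+s'+1))\big)}{f\big(\hbar(k+\alpha(s+s'))\big)} .
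$$
Each factor equals $f(x+\epsilon)/f(x-\hbar)=R(x)$ at $x=1+c+c'$. It is at most $1$ because $f$ decreases. ∎

Summing over boxes also gives
$$
\hbar\,C\big(\mu\bar\nu+l(1^N)\big)=\sum_{c\in\mu\sqcup\nu}\Big(\frac{1+\epsilon}2+c\Big)+\alpha\hbar\,l\,(|\mu|-|\nu|)+\frac\alpha2\,l^2 . \tag{2.7}
$$
We now let (2.6) define $W_{\mu\bar\nu}$ for all pairs of partitions, as a meromorphic function of $\hbar$. The *coupled string series* is the formal power series
$$
\mathcal Z_h(z_+,z_-)=\sum_{\mu,\nu}z_+^{|\mu|}\,z_-^{|\nu|}\ W_{\mu\bar\nu}^{1-h}\prod_{c\in\mu\sqcup\nu}e^{-A(c+\epsilon/2)} . \tag{2.8}
$$
The chiral series is its value at $z_-=0$. For $h=\tau=0$, the chiral series is a specialization of the generating function of weighted $b$-Hurwitz numbers of Chapuy and Dołęga [5], with $b=\alpha-1$.

### 2.3 Comparison with the Hecke algebra expansion

The traces in [13, §3.4] are evaluated by taking the zero weight component of the Etingof-Kirillov intertwiner to be a multiple of the identity. As the computation in [13, §5.2] shows, this would make the Macdonald polynomial of weight $\lambda$ proportional to the Schur polynomial of weight $\lambda+(\beta-1)\rho$. That fails for $\beta=2$, $N=3$ and $\lambda=0$, where the two functions are $1$ and the adjoint character.

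We therefore use only the definitions of [13]. For $\beta\neq1$, the chiral part of (2.8) and the characters of §4.2 replace the corresponding formulas there.

## 3 String expansion on the sphere

In this section $h=0$, and the outcome is Proposition 3.6. We assume $0\leq\tau\leq A/3$, which means $p\geq3$ or $q=t=1$. Put
$$
z=e^{-A/2},\qquad \delta=\frac1{100(1+A)},\qquad \theta=\frac{\delta}{20\max(1,\alpha)},\qquad L=\lfloor\theta N\rfloor .
$$
Let $\Delta$ be the polydisc $|z_\pm|<10z$, and let $\Delta_+$ be its part with $z_\pm\geq0$. On $\Delta$,
$$
|z_\pm|\,e^\tau\leq10\,e^{-A/6}. \tag{3.1}
$$
We shall need $e^{-A/12}/\theta^2$ to be smaller than finitely many positive constants that depend only on $\beta$. Since $1/\theta$ is linear in $A$, this holds for all $A\geq A_0(\beta)$, which we assume. The parameters $\beta,A,\tau$ are then fixed, and $N$ is large.

### 3.1 Truncation

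Let $w(\mu,\nu)$ be the summand of (2.8), and let $\mathcal P_L$ be the set of partitions with at most $L$ rows and $L$ columns. Define
$$
Z^L(z_+,z_-)=\sum_{\mu,\nu\in\mathcal P_L}w(\mu,\nu).
$$
We write $\mathbb E$ for the average with weights $w/Z^L$. It is a probabilistic expectation on $\Delta_+$. For fixed $N$, it is also defined for complex $z_\pm$ near $0$. The following estimates are proved in Appendix A.

**Lemma 3.1.**

1. *The exact partition function satisfies*
$$
Z_0=\big(1+O(e^{-L})\big)\sum_{|l|\leq L}e^{-\alpha Al^2/2}\ Z^L\big(z\,e^{-\alpha Al/N},\,z\,e^{\alpha Al/N}\big).
$$
2. *On $\Delta_+$, the probability that $\mu$ or $\nu$ has a row or column of length $L$ is at most $4e^{-L}$.*

### 3.2 Nekrasov variables

Following [22], we attach to a partition the functions
$$
Y_\mu(x)=[x]\prod_{c\in\mu}S(x-c-\epsilon),\qquad y_\mu(x)=Y_\mu(x+\epsilon)-[x+\epsilon].
$$
Let $\mathsf r_\mu(c)$ be the residue of $y_\mu$ at $c$. The next identities are standard, and Appendix B verifies them in our conventions.

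**Lemma 3.2.**

1. *One has $y_\mu(x)=\sum_c\mathsf r_\mu(c)/[x-c]$, summed over the removable boxes of $\mu$.*
2. *Up to the periods of $[x]^2$, the poles of $1/Y_\mu$ are simple and lie at the contents of the addable boxes. If adding such a box $c$ gives $\mu'$, then*
$$
\frac{H_\mu}{H_{\mu'}}\,\mathsf r_{\mu'}(c)=-\operatorname*{Res}_{x=c}\frac1{Y_\mu(x)}\ \in[-1,0).
$$

For a pair of functions $y=(y^+,y^-)$, put $Y^\pm(x)=[x]+y^\pm(x-\epsilon)$ and
$$
g^\pm(\xi;y)=-z_\pm\,e^{-A(\xi+\epsilon/2)}\ \frac{Y^\mp(-1-\xi)\ Y^\mp(-1-\xi-\epsilon)}{Y^\pm(\xi)} . \tag{3.2}
$$
Write $y_{\mu\nu}=(y_\mu,y_\nu)$. The reflection property in (2.5) gives
$$
Y_\nu(-1-c)\,Y_\nu(-1-c-\epsilon)=[1+c]\,[1+c+\epsilon]\prod_{c'\in\nu}R(1+c+c').
$$
Lemmas 2.2 and 3.2 therefore imply
$$
w(\mu',\nu)\ \mathsf r_{\mu'}(c)=w(\mu,\nu)\ \operatorname*{Res}_{\xi=c}\,g^+(\xi;y_{\mu\nu}), \tag{3.3}
$$
and similarly in the other sector.

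Adding a box extends holomorphically in its content. Let $y\oplus_\pm\xi$ be the pair obtained from $y$ by the replacement
$$
y^\pm(x)\ \longmapsto\ y^\pm(x)+\big([x+\epsilon]+y^\pm(x)\big)\big(S(x-\xi)-1\big). \tag{3.4}
$$
Then $y_{\mu'\nu}=y_{\mu\nu}\oplus_+c$.

For $\delta\leq r\leq2\delta$, let $B_r$ be the Banach space of pairs of bounded holomorphic functions on
$$
D_r=\{r<|x|<4\delta\}\ \cup\ \{|x+1|<4\delta\},
$$
with the supremum norm. Restriction maps $B_{r'}$ into $B_r$ for $r'<r$, and we leave it implicit. Since $\tau\delta\leq1/300$, we have $0.99|x|\leq|[x]|\leq1.01|x|$ for $|x|\leq8\delta$. For all $x$ we have $|\operatorname{Re}x|\leq|[x]|\leq|x|\,e^{\tau|x|/2}$.

**Lemma 3.3.** *For large $N$ and $\mu,\nu\in\mathcal P_L$, the norm of $y_{\mu\nu}$ in $B_\delta$ is at most $\delta/40$.*

*Proof.* All boxes and addable boxes have $|c|\leq\delta/20$. On the annulus, (2.5) gives
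$$
\sum_{c\in\mu}|S(x-c)-1|\leq\frac{2\alpha\hbar^2L^2}{\delta^2}\leq\frac1{200}. \tag{3.5}
$$
Hence $|y_\mu|\leq4.1\,\delta\,(e^{1/200}-1)\leq\delta/40$ there. For $x$ near $-1$, Lemma 3.2(1) gives
$$
y_\mu(x)=\oint_{|\xi|=2\delta}\frac{d\xi}{2\pi i}\,\frac{y_\mu(\xi)}{[x-\xi]} .
$$
Here $|[x-\xi]|\geq0.9$, so the same bound holds. ∎

### 3.3 Planar limit

Let $g_0^\pm$ be (3.2) at $\hbar=0$. For $y\in B_r$ with $\|y\|<3\delta/4$, define
$$
\Phi(y)^\pm(x)=\oint\frac{d\xi}{2\pi i}\ \frac{g_0^\pm(\xi;y)}{[x-\xi]} .
$$
The contour is any circle about $0$ with radius between $r$ and $\min(|x|,4\delta)$. The map $\Phi$ commutes with restriction and does not depend on $\beta$.

**Lemma 3.4.** *For $z_\pm\in\Delta$ and $\|y\|<\delta/2$, one has $\|\Phi(y)\|\leq\delta/8$ and $\|D\Phi(y)\|\leq\frac12$. In this ball $\Phi$ has a unique fixed point $y_*$, which is holomorphic in $z_\pm$ and independent of $r$.*

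*Proof.* Let $\|y\|<3\delta/4$ and $r<|\xi|<4\delta$. At $\hbar=0$, the denominator of (3.2) has modulus at least $\delta/5$. Each factor $Y^\mp$ has modulus at most $1.1\,e^{\tau/2}$, and $A|\xi|\leq0.04$. By (3.1),
$$
|g_0^\pm|\leq M:=70\,e^{-A/6}/\delta .
$$
If $|x|\geq3\delta$, integrating over $|\xi|=5\delta/2$ gives $|\Phi(y)^\pm(x)|\leq6M$. If $|x|<3\delta$, we move the contour to $|\xi|=7\delta/2$. This adds the term $g_0^\pm(x;y)$ and gives the bound $9M$.

Our choice of $A_0$ ensures $9M\leq\delta/8$. Cauchy's inequality then gives $\|D\Phi\|\leq\frac12$ on the ball of radius $\delta/2$. The iterates $\Phi^n(0)$ are holomorphic in $z_\pm$, compatible with restriction, and converge uniformly to the fixed point. ∎

### 3.4 Recursion in $1/N$

Let $\mathcal O_r$ consist of the functions $\phi(y;\hbar,z_+,z_-)$ that are bounded and holomorphic on
$$
\{y\in B_r:\|y\|<r/4\}\times\{|\hbar|<\hbar_0\}\times\Delta
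$$
for some $\hbar_0>0$. By Lemma 3.3 we can evaluate $\phi$ at $y=y_{\mu\nu}$ and $\hbar=1/N$, which defines $\mathbb E\,\phi$.

**Lemma 3.5.** *Let $\delta<r'<r\leq2\delta$ and $\phi\in\mathcal O_r$. There is $\phi'\in\mathcal O_{r'}$ such that, for all large $N$,*
$$
\mathbb E\,\phi=\phi(y_*)+\hbar\ \mathbb E\,\phi'+\mathcal E .
$$
*The error $\mathcal E$ is $O(e^{-L})$ uniformly on $\Delta_+$. For fixed $N$ it vanishes to order at least $L$ at $z_+=z_-=0$.*

*Proof.* We first divide $\phi$ by the planar equation. Put $y_s=y_*+s(y-y_*)$ and
$$
\Xi(y)=\Big(\int_0^1D\phi(y_s)\,ds\Big)\circ\Big(1-\int_0^1D\Phi(y_s)\,ds\Big)^{-1}\ \in B_r^* .
$$
The inverse exists and has norm at most $2$ by Lemma 3.4. Let $r''=(r+r')/2$. By Cauchy's inequality, $\Xi$ is bounded and holomorphic on the ball $\|y\|<r''/4$ of $B_r$. Since $\Phi(y_*)=y_*$,
$$
\phi(y)-\phi(y_*)=\big\langle\Xi(y),\,y-\Phi(y)\big\rangle . \tag{3.6}
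$$

For $|\xi|\leq r''$, let $u_\xi^\pm\in B_r$ have $1/[x-\xi]$ as its $\pm$ component and zero as the other. For $y\in B_{r'}$ with $\|y\|<r'/4$, define
$$
\Psi(y)=\sum_\pm\oint_{|\xi|=r''}\frac{d\xi}{2\pi i}\ g^\pm(\xi;y)\ \big\langle\Xi(y\oplus_\pm\xi),\,u^\pm_\xi\big\rangle .
$$
For small complex $\hbar$, all arguments of $y^\pm$ in (3.2) lie in $D_{r'}$, and the denominator stays away from zero. By (2.5) and (3.4), $y\oplus_\pm\xi=y+O(\hbar^2)$ in $B_r$, uniformly for $|\xi|\leq r''$. This point therefore lies in the ball on which $\Xi$ is bounded, and $\Psi\in\mathcal O_{r'}$.

At $\hbar=0$ we have $\Psi(y)=\langle\Xi(y),\Phi(y)\rangle$. By the Schwarz lemma,
$$
\phi':=\hbar^{-1}\big(\Psi-\langle\Xi,\Phi\rangle\big)\ \in\mathcal O_{r'} .
$$
In view of (3.6), the stated identity holds with $\mathcal E=\mathbb E\langle\Xi(y),y\rangle-\mathbb E\,\Psi$.

It remains to estimate $\mathcal E$. By Lemma 3.2(1), the $+$ component contributes to $Z^L\,\mathbb E\langle\Xi(y),y\rangle$ the amount
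$$
\sum_{\mu',\nu\in\mathcal P_L}\ \sum_{c\ \text{removable}}w(\mu',\nu)\ \mathsf r_{\mu'}(c)\ \big\langle\Xi(y_{\mu'\nu}),u^+_c\big\rangle .
$$
Removing the box and using (3.3), we rewrite this as
$$
\sum_{\mu,\nu\in\mathcal P_L}w(\mu,\nu)\sum_c\ \operatorname*{Res}_{\xi=c}\ g^+(\xi;y_{\mu\nu})\,\big\langle\Xi(y_{\mu\nu}\oplus_+\xi),u^+_\xi\big\rangle ,
$$
where $c$ runs over the addable boxes that keep the diagram in $\mathcal P_L$.

The pairing is holomorphic on $|\xi|\leq r''$. The only poles of $g^+$ in this disc are at addable boxes. If all addable boxes were included, the inner sum would therefore be the $+$ term of $\Psi(y_{\mu\nu})$.

At most two boxes are missing, and only when $\mu$ has a row or column of length $L$. Their residues are bounded independently of $N$, by Lemmas 3.2(2) and 3.3. The same holds in the other sector, so Lemma 3.1(2) gives $\mathcal E=O(e^{-L})$. Each missing term carries a weight $w$ of degree at least $L$ in $z_\pm$, which proves the last assertion. ∎

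### 3.5 Genus expansion

We apply the recursion to the observable
$$
\phi_0(y)=-\sum_\pm\oint_{|x|=3\delta}\frac{dx}{2\pi i}\ x\,\log\Big(1+\frac{y^\pm(x)}{[x+\epsilon]}\Big).
$$
It belongs to $\mathcal O_{2\delta}$, and $|\phi_0|\leq4\delta^2$. At $y^+=y_\mu$, the logarithm equals $\sum_{c\in\mu}\log S(x-c)$ by (3.5). After integration by parts, each box contributes
$$
\tfrac12\big((c-\alpha\hbar)^2+(c+\hbar)^2-c^2-(c-\epsilon)^2\big)=\alpha\hbar^2 .
$$
Thus
$$
\mathbb E\,\phi_0=\alpha\hbar^2\,(z_+\partial_{z_+}+z_-\partial_{z_-})\log Z^L . \tag{3.7}
$$

Iterating Lemma 3.5 along the radii $r_j=\delta(1+2^{-j})$ produces functions $\phi_j\in\mathcal O_{r_j}$ with
$$
\mathbb E\,\phi_0=\sum_{j<J}\hbar^j\,\phi_j(y_*)+\hbar^J\,\mathbb E\,\phi_J+\mathcal E_J \tag{3.8}
$$
for every $J$. The error $\mathcal E_J$ has both properties stated in that lemma. The disc in $\hbar$ may shrink at each step, but the polydisc $\Delta$ does not.

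Expand $\sum_j\hbar^j\phi_j(y_*)$ in powers of $\hbar$ as $\sum_k\hbar^k\psi_k$. Each $\psi_k$ is bounded and holomorphic on $\Delta$. On $\Delta_+$ the weights are non-negative, so $|\mathbb E\,\phi_J|\leq\sup|\phi_J|$. Hence
$$
\mathbb E\,\phi_0=\sum_{k<J}\hbar^k\,\psi_k+O(\hbar^J)\qquad\text{uniformly on }\Delta_+ . \tag{3.9}
$$

**Identification with the string series.** Fix a monomial in $z_\pm$ of degree $n$, and take its Taylor coefficient in (3.8). For large $N$ we have $n<L$. Then $\mathcal E_J$ does not contribute, and $Z^L$ can be replaced by $\mathcal Z_0$ in (3.7).

Only pairs with $|\mu|+|\nu|\leq n$ enter the coefficient of $\mathbb E\,\phi_J$. For each of them $W_{\mu\bar\nu}=O(N^{2|\mu|+2|\nu|})$, and the Taylor coefficients of $\phi_J$ are bounded. The remainder in (3.8) therefore contributes $O(\hbar^{J-2n})$.

Since $J$ is arbitrary, this determines the Laurent series in $\hbar$ of each coefficient of $\log\mathcal Z_0$. The case $n=0$ gives $\psi_k(0,0)=0$, and altogether
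$$
\log\mathcal Z_0=\sum_{k\geq0}\hbar^{k-2}F_k,\qquad F_k(z_+,z_-)=\beta\int_0^1\frac{ds}s\ \psi_k(sz_+,sz_-). \tag{3.10}
$$
By the Schwarz lemma, each $F_k$ is bounded and holomorphic on $\Delta$, and $|F_0|\leq4\beta\delta^2$.

**The truncated free energy.** Let $J\geq3$. We integrate (3.7) along the ray $s(z_+,z_-)$ for $N^{-J}\leq s\leq1$, using (3.9) with $J+1$ in place of $J$. The integrated error in $\log Z^L$ is $O(N^{1-J}\log N)$.

At the lower endpoint $F_k=O(N^{-J})$. Each factor of $H_\mu$ is at least $\min(1,\alpha)\hbar$, so (2.6) also gives $w(\mu,\nu)\leq(\text{const}\cdot N^{2-J})^{|\mu|+|\nu|}$ there. Hence $\log Z^L=O(N^{2-J})$ at that endpoint. We conclude that
$$
\log Z^L=\sum_{k<J}N^{2-k}F_k+O(N^{2-J})\qquad\text{uniformly on }\Delta_+ . \tag{3.11}
$$

**The sum over $l$.** For $|l|\leq L$, the number $v=\alpha Al/N$ satisfies $|v|<1$. So (3.11) applies to each term of Lemma 3.1(1), and these terms are positive.

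The functions $G_k(v)=F_k(ze^{-v},ze^v)$ are even, and holomorphic for $|v|\leq2$. Cauchy's inequality gives $|G_0''|\leq8\beta\delta^2$ for $|v|\leq1$. Therefore
$$
N^2\,|G_0(v)-G_0(0)|\leq4A\delta^2\cdot\alpha Al^2\leq\tfrac18\,\alpha Al^2 .
$$
For $k\geq1$, the difference $N^{2-k}(G_k(v)-G_k(0))$ is $O(l^2/N)$. Relative to the term $l=0$, the summands are thus $O(e^{-\alpha Al^2/4})$. We may discard those with $|l|>N^{1/8}$ and Taylor expand the others in $1/N$. This completes the proof of our main result.

**Proposition 3.6.** *For every $\beta>0$ there is $A_0$ such that the following holds whenever $A\geq A_0$ and $0\leq\tau\leq A/3$.*

1. *The coupled string series has a genus expansion $\log\mathcal Z_0=\sum_{k\geq0}N^{2-k}F_k(z_+,z_-)$. Every power series $F_k$ converges for $|z_\pm|<10\,e^{-A/2}$.*
2. *For every $J\geq3$, the exact $U(N)$ partition function on the sphere satisfies*
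$$
Z_0=\big(1+O(N^{2-J})\big)\sum_{|l|\leq\theta N}e^{-\alpha Al^2/2}\,\exp\sum_{k<J}N^{2-k}F_k\Big(e^{-\frac A2-\frac{\alpha Al}N},\,e^{-\frac A2+\frac{\alpha Al}N}\Big).
$$
3. *The free energy has a complete asymptotic expansion in $1/N$, beginning with*
$$
\log Z_0=N^2G_0(0)+N\,G_1(0)+G_2(0)+\log\sum_{l\in\mathbb Z}e^{-\frac{\alpha A}2\left(1-\alpha A\,G_0''(0)\right)l^2}+O(N^{-1}).
$$

The sum over $l$ is the flux sum of [1, 2]. Since $\Phi$ does not involve $\beta$, the planar free energy $F_0$ is $\beta$ times its unrefined value. At $\tau=0$, the diagrams with at most two boxes in (2.8) give
$$
F_0=\beta\Big(z_++z_-+\big(\tfrac12-A+\tfrac14A^2\big)(z_+^2+z_-^2)-2z_+z_-+\cdots\Big).
$$
For $\beta=1$ and $z_\pm=e^{-A/2}$, this is the known strong coupling series $2e^{-A/2}+(\frac12A^2-2A-1)\,e^{-A}+\cdots$ of [8].

## 4 String expansion at higher genus

For $h\geq2$ each box suppresses the weight, so only finitely many diagrams contribute at a given order. We first bound the remaining diagrams, and then interpret the chiral coefficients.

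### 4.1 Uniform remainder estimate

Fix $h\geq2$, $\beta>0$, $t_0\in(0,1)$ and an integer $K\geq0$. We allow any $t\in[t_0,1]$ and $A\geq0$, possibly depending on $N$. The constants $C$ below depend only on $h,\beta,t_0,K$. The string coupling is defined by
$$
g_{\rm str}^{-2}=W_{(1)}=\frac{[1]\,[1+\epsilon]}{[\hbar]\,[\alpha\hbar]} ,
$$
which up to normalization is the expansion parameter of [13]. Lemma 2.1 gives
$$
1\leq g_{\rm str}^{-2}\leq C\,N^2\,t^{-N}. \tag{4.1}
$$

Write $n(\lambda)=|\mu|+|\nu|$, so that $(\rho,\lambda)\geq N\,n(\lambda)/4$. Put $\sigma=\frac14(h-1)\min(1,\beta)$. The geometric mean of the two bounds in Lemma 2.1(3) gives
$$
W_\lambda^{1-h}\leq t^{(h-1)N\,n(\lambda)/4}\ (\dim R_\lambda)^{-2\sigma}. \tag{4.2}
$$
This reduces the problem to ordinary dimensions, which we estimate by the method of [11, 19].

The $(i,j)$ factor of Weyl's formula is the arithmetic mean of the numbers $1+n_a$ for $i\leq a<j$. Replace it by their geometric mean, and use
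$$
\sum_{i\leq a<j}\frac1{j-i}\ \geq\ v_a:=\bar a\,\log\frac N{\bar a}.
$$
This yields $\dim R_\lambda\geq\prod_a(1+n_a)^{v_a}$. For $N\geq4$, concavity in $\bar a$ gives $v_a\geq\log N$, and also $v_a\geq\bar a\log2$. Once $\sigma\log N\geq2$, it follows that
$$
\sum_{\lambda\bmod(1^N)}(\dim R_\lambda)^{-\sigma}\leq\prod_a\big(1+3\cdot2^{-\sigma v_a}\big)\leq C . \tag{4.3}
$$

Let $B\geq4$ be an integer and suppose $n(\lambda)>2B^3$. Then either some $n_a\geq B$, or $n_a\geq1$ for some $\bar a>B$. In the second case $v_a\geq\frac B2\log N$ for large $N$. In both cases $\dim R_\lambda\geq N^{\log B}$. By (4.2) and (4.3),
$$
\sum_{n(\lambda)>2B^3}W_\lambda^{1-h}\leq C\ t^{(h-1)NB^3/2}\ N^{-\sigma\log B}.
$$
By (4.1), we can fix $B$ so that this is at most $C\,g_{\rm str}^{(2h-2)(K+1)}$.

There remain finitely many pairs with $K<n(\lambda)\leq2B^3$. For bounded $x$ and large $N$, the ratio $[1+\hbar x]/[1]$ lies between positive constants, uniformly in $t\in[t_0,1]$. So does $[\hbar x]/[\hbar]$ for $x$ in a compact subset of $(0,\infty)$. Hence (2.6) gives $W_{\mu\bar\nu}^{-1}\leq C\,g_{\rm str}^{2n(\lambda)}$ for these pairs. Since $C_0\geq0$, we have proved the following.

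**Proposition 4.1.** *There are $C$ and $N_0$, depending only on $h\geq2$, $\beta$, $t_0$ and $K$, such that*
$$
0\ \leq\ Z_h^{\rm su}-\sum_{|\mu|+|\nu|\leq K}W_{\mu\bar\nu}^{1-h}\,e^{-A\hbar\,C_0(\mu\bar\nu)}\ \leq\ C\,g_{\rm str}^{(2h-2)(K+1)}
$$
*for all $N\geq N_0$, $t\in[t_0,1]$ and $A\geq0$. For $A>0$ the same holds for $Z_h$, with each term multiplied by $\vartheta(\hbar(|\mu|-|\nu|))$ and $C$ multiplied by $\sup\vartheta$.*

At $A=0$ the exponent is sharp, as the term $\mu=(K+1)$, $\nu=\emptyset$ shows.

### 4.2 Real Hurwitz spaces

Now let $h\geq0$ and $\tau=A=0$. We define the parameterized Euler characters by
$$
\sum_{|\mu|=n}W_\mu^{1-h}=\sum_{d\geq0}\chi_{n,d,h}(\beta)\ N^{n(2-2h)-d}. \tag{4.4}
$$
With $\hat c=\alpha(j-1)-(i-1)$, the weight is
$$
W_\mu=\prod_{(i,j)\in\mu}\frac{(N+\hat c)\,(N+\hat c+\alpha-1)}{(\alpha\mathsf a+\mathsf l+1)\,(\alpha\mathsf a+\mathsf l+\alpha)} . \tag{4.5}
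$$
For $h\geq1$ this shows that $\chi_{n,d,h}\in\mathbb Z[\alpha]$. Transposing $\mu$ gives, for all $h$,
$$
\chi_{n,d,h}(1/\beta)=(-\beta)^{n(2h-2)+d}\ \chi_{n,d,h}(\beta). \tag{4.6}
$$
At $\beta=1$, these numbers are the orbifold Euler characteristics of the Hurwitz spaces of degree $n$ covers with total branching $d$ [6]. We adapt the argument of [6] to $\beta=\frac12$. The link between this value and real covers is known from [5] for the sphere and [15] for the torus, where covers with fixed real branch points are counted.

Choose an antiholomorphic involution $\iota$ of $\Sigma_h$ with $k\geq1$ fixed circles. Let $\mathcal H^{\mathbb R}_{n,d,h}$ parameterize the possibly disconnected covers of $\Sigma_h$ of degree $2n$ and total branching $2d$, equipped with a fixed point free involution lifting $\iota$.

We stratify this space by the numbers of real branch points and of conjugate pairs of branch points. Each stratum is a finite orbifold cover of a configuration space. As in [6], a component of the base contributes its compactly supported Euler characteristic $\chi_c$, times the number of covers in a fibre weighted by $1/|{\rm Aut}|$. The total is $\chi_{\rm orb}(\mathcal H^{\mathbb R}_{n,d,h})$.

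The configuration space of $m\geq1$ points on a circle is finitely covered by $S^1\times\mathbb R^{m-1}$, so it has $\chi_c=0$. Strata with real branch points therefore contribute nothing.

The quotient $X=\Sigma_h/\iota$ has $k$ boundary circles, and its interior has $\chi_c=1-h$. A cover without real branch points is equivalent to a degree $2n$ cover of $X$, branched in the interior, together with a monodromy invariant perfect matching of the sheets over each boundary circle. The matching records the action of the lifted involution over the fixed circle.

We count these with the Frobenius-Schur formula, in the following form [21]. On a closed connected surface $\hat X$, orientable or not, weight the monodromies at marked points by central elements $Q_i\in\mathbb C[\mathfrak S_{2n}]$. Then the weighted number of covers is
$$
\sum_{|\eta|=2n}\Big(\frac{d_\eta}{(2n)!}\Big)^{\chi(\hat X)}\prod_iQ_i(\eta),
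$$
where $Q_i(\eta)$ is the eigenvalue of $Q_i$ in the irreducible representation $\eta$, of dimension $d_\eta$. We obtain $\hat X$ by capping the boundary of $X$, so $\chi(\hat X)=1-h+k$. There are two kinds of insertion.

- Each boundary circle inserts $\sum_\pi{\rm fix}(\pi)\,\pi$, where ${\rm fix}(\pi)$ counts the matchings preserved by $\pi$. The permutation representation on matchings contains each $\eta=2\mu=(2\mu_1,2\mu_2,\dots)$ once, and nothing else [18, §VII.2]. The eigenvalue is thus $(2n)!/d_\eta$ for $\eta=2\mu$, and zero otherwise.
- Each interior branch point inserts $\Omega-1$, where $\Omega=\sum_\pi N^{{\rm cycles}(\pi)-2n}\,\pi$. The configuration space of $m$ interior points has $\chi_c=\binom{1-h}m$. Summing over $m$ gives $\Omega^{1-h}$.

Since $N^{2n}\,d_\eta\,\Omega(\eta)/(2n)!=\dim R_\eta$, we obtain
$$
\sum_{d\geq0}\chi_{\rm orb}(\mathcal H^{\mathbb R}_{n,d,h})\ N^{n(2-2h)-d}=\sum_{|\mu|=n}(\dim R_{2\mu})^{1-h}.
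$$
A box of $\mu$ gives two boxes of $2\mu$. Their contents are $\hat c$ and $\hat c+1$ at $\alpha=2$, and their hook lengths are $2\mathsf a+\mathsf l+2$ and $2\mathsf a+\mathsf l+1$. By the hook-content formula, $\dim R_{2\mu}$ is (4.5) at $\alpha=2$. Together with (4.6), this proves our last result.

**Proposition 4.2.** *For $h\geq1$, the characters $\chi_{n,d,h}(\beta)$ are polynomials in $1/\beta$ with integer coefficients. For every $h\geq0$ and every real structure on $\Sigma_h$ with fixed points,*
$$
\chi_{n,d,h}\big(\tfrac12\big)=\chi_{\rm orb}(\mathcal H^{\mathbb R}_{n,d,h}),\qquad \chi_{n,d,h}(2)=(-2)^{n(2-2h)-d}\ \chi_{\rm orb}(\mathcal H^{\mathbb R}_{n,d,h}).
$$

By the Riemann-Hurwitz formula, the exponent $n(2-2h)-d$ is the Euler characteristic of the quotient of the cover by its involution. This quotient is the unoriented worldsheet.

## Appendix A. Tail estimates

We prove Lemma 3.1. Here $\kappa$ denotes constants that depend only on $\beta$, and $\gamma=\min(1,\alpha)$.

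Let $\mu^\circ$ be obtained from $\mu$ by deleting its first row or its first column, of length $m$. We place $\mu^\circ$ in the corner, so that $\mu^\circ\subset\mu$. The hooks of $\mu^\circ$ are those of $\mu$ outside the deleted line. Since $[x]\geq x$ for $x\geq0$,
$$
H_\mu/H_{\mu^\circ}\geq(\gamma\hbar)^{2m}\,m!^2\geq(\gamma\hbar m/e)^{2m}. \tag{A.1}
$$

**Part (2).** By (3.1), each box of $\mu\in\mathcal P_L$ satisfies
$$
z_+\,e^{-A(c+\epsilon/2)}\,[1+c]\,[1+c+\epsilon]\leq20\,e^{-A/6}.
$$
For $m=L$, Lemma 2.2 and (A.1) give
$$
w(\mu,\nu)\leq\big(\kappa\,e^{-A/6}/\theta^2\big)^L\,w(\mu^\circ,\nu)\leq e^{-L}\,w(\mu^\circ,\nu).
$$
Deleting a first row or column of prescribed length is injective. Each of the four events therefore has probability at most $e^{-L}$.

**Part (1).** Let $\mathbb P$ be the probability measure on $SU(N)$ weights proportional to $W_\lambda e^{-A\hbar C_0(\lambda)}$. At $\tau=0$, (2.6) and (A.1) bound both $W_{(m)}$ and $W_{(1^m)}$ by $\big(e(N+\alpha m)/(\gamma m)\big)^{2m}$. For $m>L$, Lemma 2.1(2) then gives
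$$
W_{(m)}\leq e^{\tau m}\,(\kappa/\theta)^{2m},\qquad W_{(1^m)}\leq e^{\tau\hbar m(N-m)}\,(\kappa/\theta)^{2m}, \tag{A.2}
$$
where $m\leq N/2$ in the second bound.

We first exclude long columns. Lowering $n_a$ by one is injective. By (2.3), it lowers $C_0$ by at least $a(N-a)/2$. By Lemma 2.1(1), it divides $W$ by at most $W_{(1^a)}=W_{(1^{\bar a})}$. Since $\frac A2-\tau\geq\frac A6$, for $\bar a>L$ we find
$$
\mathbb P(n_a\geq1)\leq\big((\kappa/\theta)^2\,e^{-A/12}\big)^{\bar a}\leq e^{-\bar a}.
$$
So $\ell(\mu),\ell(\nu)\leq L$ outside an event of probability $O(e^{-L})$.

We next exclude long rows. Suppose $\ell(\mu),\ell(\nu)\leq L$ and $\mu_1=m>L$, and delete the first row. The skew diagram $\mu/\mu^\circ$ has one box in each column $j\leq m$, of content at most $\alpha\hbar(j-1)$. The hooks in the first row of $\mu$ are at least those of $(m)$. Lemma 2.2 therefore gives $W_{\mu\bar\nu}\leq W_{(m)}\,W_{\mu^\circ\bar\nu}$.

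The deletion lowers $(\rho,\lambda)$ by at least $mN(\frac12-\theta)$. With $b=|\mu|-|\nu|\leq Lm$, it lowers the quadratic part of $C_0$ by
$$
\frac\alpha2\Big(m^2-\frac{m(2b-m)}N\Big)\geq\frac\alpha2\,m^2(1-2\theta)\geq0 .
$$
By (A.2), this event has probability at most
$$
\big((\kappa/\theta)^2\,e^{\tau-A(1/2-\theta)}\big)^m\leq\big((\kappa/\theta)^2\,e^{-A/12}\big)^m\leq e^{-m}.
$$
The same argument applies to $\nu$. Thus $\mu,\nu\in\mathcal P_L$ with probability $1-O(e^{-L})$.

The function (2.4) lies between positive constants, so the same holds for the $U(N)$ weights. Finally, if $\mu,\nu\in\mathcal P_L$ and $|l|>L$, then $\hbar\big||\mu|-|\nu|\big|\leq\theta|l|$. By (2.7), such a term is at most $e^{-\alpha Al^2/4}$ times the term with $l=0$, so these terms are negligible. Substituting (2.7) in the remaining terms gives the stated formula. ∎

## Appendix B. Corners of Young diagrams

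We prove Lemma 3.2. The four factors of
$$
S(x-c-\epsilon)=\frac{[x-c-\alpha\hbar]\,[x-c+\hbar]}{[x-c]\,[x-c-\epsilon]}
$$
correspond to the four corners of a box. In the product over $\mu$, they cancel except at the corners of the boundary. This leaves
$$
Y_\mu(x)=\prod_{c\ \text{addable}}[x-c]\ \Big/\prod_{c\ \text{removable}}[x-c-\epsilon].
$$
The zeros and poles strictly interlace, because $\alpha j-i$ is strictly monotone along the boundary.

**Part (1).** For $\tau>0$, the function $y_\mu$ changes sign under $x\mapsto x+2\pi i/\tau$. By (2.5) it tends to zero as $\operatorname{Re}x\to\pm\infty$. For $\tau=0$ it is rational and vanishes at infinity. The proposed sum has the same properties and the same principal parts, so Liouville's theorem gives equality.

**Part (2).** Let $(i_0,j_0)$ be the added box. Following the boundary in both directions from it gives $Y_\mu(x)=[x-c]\,\tilde Y(x)$, where
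$$
\tilde Y(x)=\prod_{i<i_0}\frac{[x-\hbar(\alpha\mu_i-i+1)]}{[x-\hbar(\alpha\mu_i-i)]}\ \prod_{j<j_0}\frac{[x-\hbar(\alpha(j-1)-\mu_j^{\rm t})]}{[x-\hbar(\alpha j-\mu_j^{\rm t})]} .
$$
Adding the box increases the leg of each box $(i,j_0)$ with $i<i_0$, and the arm of each box $(i_0,j)$ with $j<j_0$.

At $x=c$ and $x=c+\epsilon$, the factor with index $i$ equals, respectively,
$$
\frac{[\hbar(\alpha\mathsf a+\mathsf l+1+\alpha)]}{[\hbar(\alpha\mathsf a+\mathsf l+\alpha)]}\qquad\text{and}\qquad\frac{[\hbar(\alpha\mathsf a+\mathsf l+2)]}{[\hbar(\alpha\mathsf a+\mathsf l+1)]},
$$
where $\mathsf a,\mathsf l$ refer to $(i,j_0)\in\mu$. The factor with index $j$ equals, respectively,
$$
\frac{[\hbar(\alpha\mathsf a+\mathsf l+1+\alpha)]}{[\hbar(\alpha\mathsf a+\mathsf l+1)]}\qquad\text{and}\qquad\frac{[\hbar(\alpha\mathsf a+\mathsf l+2\alpha)]}{[\hbar(\alpha\mathsf a+\mathsf l+\alpha)]},
$$
where $\mathsf a,\mathsf l$ refer to $(i_0,j)\in\mu$. These are exactly the ratios of new to old hook factors. Hence $\tilde Y(c)\geq1$ and
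$$
H_{\mu'}/H_\mu=[\hbar]\,[\alpha\hbar]\ \tilde Y(c)\ \tilde Y(c+\epsilon).
$$
On the other hand,
$$
Y_{\mu'}(x+\epsilon)=\tilde Y(x+\epsilon)\,\frac{[x-c+\alpha\hbar]\,[x-c-\hbar]}{[x-c]},
$$
so $\mathsf r_{\mu'}(c)=-[\hbar]\,[\alpha\hbar]\,\tilde Y(c+\epsilon)$. The residue of $1/Y_\mu$ at $c$ is $1/\tilde Y(c)$, and the claim follows. ∎
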